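\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title{A Short Computation of the Numerical Index\\ of the Real $\ell_p$ Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiclana recently showed that, for every $p\ge1$, the numerical index of the
real space $\ell_p^2$ equals the numerical radius of the rotation by a right
angle. We give a short, self-contained proof. Testing a matrix on four vectors
bounds its weighted row and column sums, and H\"older's inequality turns these
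bounds into the sharp estimate for its norm.
\end{abstract}

\section{Introduction}

The numerical index of a Banach space measures how much of the norm of an
operator can be detected by pairing vectors with their own norming functionals.
For a bounded linear operator $T$ on a real Banach space $X$, write
\[
v(T):=\sup\bigl\{\abs{x^*(Tx)}: x\in X,\ x^*\in X^*,\
\norm{x}=\norm{x^*}=x^*(x)=1\bigr\}
\]
for its numerical radius, so that $v(T)\le\norm{T}$. The numerical index of
$X$ is
\[
n(X):=\inf\{v(T):\norm{T}=1\},
\]
that is, the largest $k\ge0$ such that $v(T)\ge k\norm{T}$ for all $T$.

The problem of finding this constant for $L_p$-spaces goes back to the
beginnings of the subject \cite{DMPW}; see \cite{BD1,BD2} for the general
theory. For the real plane $\ell_p^2$, the answer is given by the isometry
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

\begin{theorem}[Chiclana \cite{Chiclana}]\label{thm:main}
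Let $1\le p\le\infty$. Then the real space $\ell_p^2$ satisfies
\[
n(\ell_p^2)=v(J).
\]
\end{theorem}

Our purpose is to give a simpler proof of this theorem. Its only tools are the
triangle inequality and H\"older's inequality, and it treats all matrices at
once, whatever the signs and sizes of their entries.

\subsection*{Related work}

Mart\'in and Mer\'i \cite{MM} determined $n(\ell_p^2)$ up to a factor of at
most $\sqrt2$. The exact formula was obtained by Mer\'i and Quero \cite{MQ1}
for $3/2\le p\le3$, by Monika and Zheng \cite{MZ} on a slightly larger interval,
and by Mer\'i and Quero \cite{MQ2} for $6/5\le p\le6$.

The one proof for all $p$ that we know of is Chiclana's \cite{Chiclana}. It
normalizes the matrix, writes it as a convex combination of $J$ and a triangular
matrix, and reduces the triangular case to one extremal matrix. The norm of that
matrix is estimated through a list of identities and inequalities at the point
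where $J$ attains its numerical radius, the hardest of which come from the
critical point equation in hyperbolic coordinates. None of these steps is needed
here.

Two ingredients of our proof are borrowed. The first is to estimate $v(T)$ using
only the four vectors $(1,\pm t)$ and $(\pm t,1)$, as is done in
\cite{MQ1,MQ2,Chiclana}. The second is the classical weighted Schur test, which
originates in \cite{Schur}. Row and column sums without weights were used in
\cite{MQ2}, through the Riesz--Thorin theorem, and the final remark of that
paper gives numerical evidence that this method fails at $p=1.16$. A convexity
estimate for triangular matrices, in the spirit of the Schur test, appears in
\cite[Lemma~6.1]{Chiclana}. What we add is the choice of weights, together with
Lemma~\ref{lem:lower}, which shows that the weighted sums are controlled by the
numerical radius with exactly the right constant.

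Section~\ref{sec:prelim} fixes notation and recalls how to compute $v(T)$. Two
estimates are stated in Section~\ref{sec:estimates}, combined in
Section~\ref{sec:theorem} to give Theorem~\ref{thm:main}, and proved in
Section~\ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prelim}

Throughout,
\[
T=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\]
is an arbitrary real matrix acting on $\ell_p^2$. The next formula is well known
(see \cite[Lemma~1]{MQ2}), and we include its proof.

\begin{lemma}\label{lem:radius}
For $1<p<\infty$,
\[
v(T)=\max_{0\le t\le1}
\frac{\max\bigl\{\abs{a+t^pd}+\abs{tb+t^{p-1}c},\
\abs{d+t^pa}+\abs{tc+t^{p-1}b}\bigr\}}{1+t^p}.
\]
\end{lemma}

\begin{proof}
Every nonzero vector is a multiple of $x=(1,\pm t)$ or $x=(\pm t,1)$ for some
$t\in[0,1]$. Put $x^\#=(1,\pm t^{p-1})$ or $x^\#=(\pm t^{p-1},1)$, respectively.
The only norming functional of $x/\norm{x}$ is $x^\#/\norm{x}^{p-1}$, so $v(T)$
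is the supremum of $\abs{x^\#(Tx)}/(1+t^p)$ over these vectors. In the two cases,
$x^\#(Tx)$ equals
\[
(a+t^pd)\pm(tb+t^{p-1}c)
\qquad\text{and}\qquad
(d+t^pa)\pm(tc+t^{p-1}b).
\]
Maximizing over the sign gives the formula.
\end{proof}

In particular, for $2<p<\infty$,
\begin{equation}\label{eq:vJ}
v(J)=\sup_{0<t<1}R(t),
\qquad\text{where}\qquad
R(t):=\frac{t-t^{p-1}}{1+t^p}.
\end{equation}

\section{The main estimates}\label{sec:estimates}

Fix $2<p<\infty$ and any $t\in(0,1)$. We compare both $v(T)$ and $\norm{T}$ with
\[
K_t(T):=\max\Bigl\{
\frac{\abs{a}}{t}+\abs{b},\quad
\abs{c}+\frac{\abs{d}}{t},\quad
t^{p-1}\abs{a}+\abs{c},\quad
\abs{b}+t^{p-1}\abs{d}
\Bigr\}.
\]
These are the absolute row sums of $T$, with weight $1/t$ on the diagonal, and
its absolute column sums, with weight $t^{p-1}$ on the diagonal. The first
estimate bounds the numerical radius from below.

\begin{lemma}\label{lem:lower}
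For every $T$, we have $v(T)\ge R(t)\,K_t(T)$.
\end{lemma}

The second is an instance of the Schur test, and bounds the norm from above.

\begin{lemma}\label{lem:upper}
For every $T$, we have $\norm{T}\le K_t(T)$.
\end{lemma}

Since both hold for every $t$, we never need to know where the supremum in
\eqref{eq:vJ} is attained.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\norm{J}=1$, we always have $n(\ell_p^2)\le v(J)$. If $2<p<\infty$, then
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
v(T)\ge R(t)\,K_t(T)\ge R(t)\norm{T}
\qquad(0<t<1).
\]
Taking the supremum over $t$ and using \eqref{eq:vJ}, we obtain
$v(T)\ge v(J)\norm{T}$ for every $T$, as required.

The other exponents are handled in the usual way. For $p=2$, we have $v(J)=0$.
For $p=1$, the pairs $x=(1,0)$, $x^*=(1,\pm1)$ and $x=(0,1)$, $x^*=(\pm1,1)$
show that $v(T)\ge\max\{\abs{a}+\abs{c},\abs{b}+\abs{d}\}=\norm{T}$, so
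$n(\ell_1^2)=1=v(J)$. Finally, in finite dimensions, passing to the adjoint
preserves the norm, and it preserves the numerical radius because it only
exchanges the roles of $x$ and $x^*$. Since $J^*=-J$, the theorem for $p$ implies
the theorem for the conjugate exponent. This covers $1<p<2$ and $p=\infty$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:lower} and~\ref{lem:upper}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Put $s=t^{p-2}$, so that $0<t^p<s<1$, and let $w=(1+t^p)\,v(T)$. By
Lemma~\ref{lem:radius}, the numbers
\[
A=a+t^pd,\qquad B=t(b+sc),\qquad C=t(c+sb),\qquad D=d+t^pa
\]
satisfy
\begin{equation}\label{eq:tests}
\abs{A}+\abs{B}\le w,\qquad \abs{C}+\abs{D}\le w.
\end{equation}
Solving for the entries of $T$ gives
\[
(1-t^{2p})\,a=A-t^pD,\qquad
(1-s^2)\,tb=B-sC,\qquad
(1-s^2)\,tc=C-sB.
\]
Since $t^p<s<1$, it follows that
\[
(1-s^2)\abs{a}\le\abs{A}+s\abs{D},\qquad
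(1-s^2)\,t\abs{b}\le\abs{B}+s\abs{C},\qquad
(1-s^2)\,t\abs{c}\le\abs{C}+s\abs{B}.
\]
Add the first of these inequalities to the second, and add $t^p$ times the first
to the third. Using $t^p<s$ again, and then \eqref{eq:tests}, we get
\begin{alignat*}{2}
(1-s^2)\bigl(\abs{a}+t\abs{b}\bigr)
&\le \bigl(\abs{A}+\abs{B}\bigr)+s\bigl(\abs{C}+\abs{D}\bigr)
&&\le(1+s)\,w,\\
(1-s^2)\bigl(t^p\abs{a}+t\abs{c}\bigr)
&\le s\bigl(\abs{A}+\abs{B}\bigr)+\bigl(\abs{C}+s^2\abs{D}\bigr)
&&\le(1+s)\,w.
\end{alignat*}
Now divide by $(1+s)(1+t^p)$. As $R(t)=t(1-s)/(1+t^p)$, the result is
\[
R(t)\Bigl(\frac{\abs{a}}{t}+\abs{b}\Bigr)\le v(T),
\qquad
R(t)\bigl(t^{p-1}\abs{a}+\abs{c}\bigr)\le v(T).
\]
Exchanging $a$ with $d$ and $b$ with $c$ only swaps the two inequalities in
\eqref{eq:tests}, so the same argument bounds the other two sums in $K_t(T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Write $K=K_t(T)$. For nonnegative $\lambda,\mu,\xi,\zeta$, H\"older's inequality
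reads
\[
(\lambda\xi+\mu\zeta)^p\le(\lambda+\mu)^{p-1}(\lambda\xi^p+\mu\zeta^p).
\]
Apply it to each coordinate of $T(x,y)$. Since the two weighted row sums are at
most $K$,
\begin{alignat*}{2}
\abs{ax+by}^p
&\le\Bigl(\frac{\abs{a}}{t}\cdot t\abs{x}+\abs{b}\cdot\abs{y}\Bigr)^p
&&\le K^{p-1}\bigl(t^{p-1}\abs{a}\abs{x}^p+\abs{b}\abs{y}^p\bigr),\\
\abs{cx+dy}^p
&\le\Bigl(\abs{c}\cdot\abs{x}+\frac{\abs{d}}{t}\cdot t\abs{y}\Bigr)^p
&&\le K^{p-1}\bigl(\abs{c}\abs{x}^p+t^{p-1}\abs{d}\abs{y}^p\bigr).
\end{alignat*}
Add the two lines. Since the two weighted column sums are also at most $K$,
\[
\norm{T(x,y)}^p
\le K^{p-1}\Bigl[\bigl(t^{p-1}\abs{a}+\abs{c}\bigr)\abs{x}^p
+\bigl(\abs{b}+t^{p-1}\abs{d}\bigr)\abs{y}^p\Bigr]
\le K^p\bigl(\abs{x}^p+\abs{y}^p\bigr).\qedhere
\]
\end{proof}

\end{document}
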